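\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\title{\textbf{Hilbert Covariants of Binary Forms and Singular Polynomials of the Rational Cherednik Algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We study the subscheme $Z_{r,d}$ of the space of binary forms of degree $d$ defined by Hilbert's covariant $H_{r,d}$, for arbitrary $r$ and $d$. If $r$ divides $d$, it is the variety of $(d/r)$-th powers, whose ideal was recently determined by Raicu, Sam, Weyman and Yang. In general it is not reduced. We prove that $Z_{r,d}$ lies on no hypersurface of degree at most $r$, and that the substitution $f=g^{d/r}$ gives an isomorphism $\Sym^r\Sym^d\bb{C}^2\cong\Sym^d\Sym^r\bb{C}^2$ even when $d/r$ is not an integer. We classify the pairs $(r,d)$ for which the ideal of $Z_{r,d}$ has a linear resolution. We also solve the containment problem of Abdesselam and Chipalkatti: the ideal generated by the coefficients of $H_{r,d}$ contains those of $H_{s,d}$ if and only if $s$ belongs to the semigroup generated by $r$ and $d$. The degree bound is obtained from the isotypes of the singular vectors in the polynomial representation of the rational Cherednik algebra.
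\end{abstract}

\tableofcontents
\newpage

\section{Introduction}
\paragraph{Hilbert covariants}
Let $f(z)=f_0+f_1z+\cdots+f_dz^d$ be a binary form of degree $d$, written in one variable. In \cite{Hi}, D. Hilbert expressed the condition that $f$ be a perfect power by the vanishing of the covariant
\[
H_{r,d}=f^{\,r+1-r/d}\Bigl(\frac{\partial}{\partial z}\Bigr)^{r+1}f^{\,r/d}.
\]
Its coefficients are forms of degree $r+1$ in $f_0,\dots,f_d$. They generate an ideal $J_{r,d}$ and define a subscheme $Z_{r,d}\subset\bb{P}^d$. The points of $Z_{r,d}$ are the powers of the forms of degree $\gcd(r,d)$.

Suppose that $r$ divides $d$. A. Abdesselam and J. Chipalkatti proved in \cite{AC2} that $Z_{r,d}$ is then reduced. C. Raicu, S. Sam, J. Weyman and F. Yang proved in \cite{RSWY} that its ideal is generated in degree $r+1$ and has a linear resolution. The main step in their work is the bijectivity of the Foulkes--Howe map
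\[
\Sym^r\Sym^d\bb{C}^2\longrightarrow\Sym^d\Sym^r\bb{C}^2,
\]
which is given by the substitution $f=g^{d/r}$.

\paragraph{The problems of Abdesselam and Chipalkatti}
Two matters left open in \cite{AC2} are not covered by these theorems. The first is the case where $r$ does not divide $d$. An example in \cite{AC2} shows that $Z_{r,d}$ can then be non-reduced. The second is the comparison of the ideals $J_{r,d}$ for different values of $r$. Abdesselam and Chipalkatti observed that the containments among them look complicated, and obtained a preliminary result.

\paragraph{Main results}
We prove the following for all positive integers $r$ and $d$.
\begin{enumerate}[(1)]
\item No non-zero form of degree at most $r$ vanishes on $Z_{r,d}$.
\item The substitution $f=g^{d/r}$ makes sense on $Z_{r,d}$, and it gives an $SL_2$-isomorphism $\Sym^r\Sym^d\bb{C}^2\cong\Sym^d\Sym^r\bb{C}^2$.
\item If the saturated ideal of $Z_{r,d}$ is not zero, it has a linear resolution exactly when $r$ divides $d$ or $\gcd(r,d)=1$.
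\item We have $J_{s,d}\subset J_{r,d}$ exactly when $s\in\bb{Z}_{\ge0}r+\bb{Z}_{\ge0}d$.
\end{enumerate}
Thus the theorem on the Foulkes--Howe map extends to all pairs $(r,d)$, while the theorem on the resolution does not. We now describe the ingredients of the proof.

\paragraph{Rational Cherednik algebra}
The rational Cherednik algebra of the symmetric group $\mf{S}_d$ has one parameter $\kappa$. It acts on $\bb{C}[x_1,\dots,x_d]$ by multiplications, permutations and Dunkl operators. A polynomial killed by all the Dunkl operators is called singular. The parameters which admit non-constant singular polynomials were found in \cite{DJO}, and these polynomials were classified by C. Dunkl in \cite{Du2}.

\paragraph{The semigroup with two generators}
Let $a$ and $b$ be coprime. The equation $F^b=G^a$ for monic polynomials of degrees $a$ and $b$ defines, up to translation, a finite scheme. Its length is the rational Catalan number $\frac{1}{a+b}\binom{a+b}{a}$. The same number counts the modules over the semigroup generated by $a$ and $b$. See \cite{Be} and \cite{FGS}.

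\paragraph{How these objects are related}
We use three links between them.
\begin{quote}
(A) \ \textbf{The Jacobian criterion \cite{AC2}} \\
A form $f$ is a point of $Z_{r,d}$ if and only if its Jacobian with some non-zero form $g$ of degree $r$ vanishes. This holds for the schemes as well. Hence $Z_{r,d}$ and $Z_{d,r}$ are two embeddings of one scheme.

(B) \ \textbf{The theorem of Etingof--Gorsky--Losev \cite{EGL}} \\
The coordinate ring of an affine chart of $Z_{r,d}$ is the $\mf{S}_d$-invariant part of the simple quotient of the polynomial representation at $\kappa=r/d$. In particular it is Cohen--Macaulay.

(C) \ \textbf{Dunkl's classification \cite{Du2}} \\
The second row of the isotype of a singular polynomial is shorter than the denominator of $\kappa$.
\end{quote}
An equation of $Z_{r,d}$ of degree $k$ is a symmetric polynomial of degree at most $k$ in each variable. We multiply it by the Vandermonde determinant, and obtain an element of a proper submodule at the parameter $r/d+1$. The Dunkl operators preserve a bound on the degrees in the separate variables. So the question is reduced to singular polynomials, where we can compute this degree from the content of one box of the isotype. This gives (1), and (2) follows from (1) by the Cauchy identity. For (3) and (4) we use the socle of the finite scheme above.

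\section{Hilbert Covariants and the Problems of Abdesselam and Chipalkatti}
\setcounter{subsection}{-1}
\subsection{Notations for binary forms}
All rings of coefficients are commutative $\bb{C}$-algebras. For positive integers $r$ and $d$, we put
\[
e=\gcd(r,d),\qquad d=ea,\qquad r=eb,
\]
and
\[
\Gamma=\bb{Z}_{\ge0}a+\bb{Z}_{\ge0}b,\qquad \varphi=ab-a-b,\qquad C_{a,b}=\frac{1}{a+b}\binom{a+b}{a}.
\]
Recall the symmetry of $\Gamma$: for every $n\in\bb{Z}$,
\begin{equation}\label{symm}
n\in\Gamma\iff\varphi-n\notin\Gamma .
\end{equation}
If $a,b\ge2$, then $\varphi\ge1$.

We identify binary forms of degree $d$ with polynomials $f(z)=\sum_{i=0}^df_iz^i$. Their projective space is $\bb{P}^d$, and its homogeneous coordinate ring is $S^{(d)}=\bb{C}[f_0,\dots,f_d]$. As an $SL_2$-module, the part of degree $k$ is
\[
S^{(d)}_k\cong\Sym^k\Sym^d\bb{C}^2 .
\]
The $SL_2$-translates of the chart $\{f_0\ne0\}$ cover $\bb{P}^d$. Besides the degree we use the \emph{weight}, for which $f_i$ has weight $i$.

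The coefficient of $z^k$ in a series $u$ is denoted by $[z^k]u$. If $u(0)=1$, then $u^\theta$ is defined for every $\theta\in\bb{Q}$ by the binomial series.

\subsection{The Hilbert covariant and its scheme}
Let us put
\[
P^{(r)}_i(z)=f(z)^{\,i-r/d}\Bigl(\frac{\partial}{\partial z}\Bigr)^{i}f(z)^{r/d}\qquad(i\ge0).
\]
We have $P^{(r)}_0=1$ and
\begin{equation}\label{recP}
P^{(r)}_{i+1}=f\,\frac{\partial P^{(r)}_i}{\partial z}-\Bigl(i-\frac rd\Bigr)f'P^{(r)}_i .
\end{equation}
So $P^{(r)}_i$ is a polynomial in $z$ with coefficients in $S^{(d)}_i$.

\begin{dfn}
The Hilbert covariant is $H_{r,d}=P^{(r)}_{r+1}$. Let $J_{r,d}\subset S^{(d)}$ be the ideal generated by its coefficients, $Z_{r,d}\subset\bb{P}^d$ the subscheme defined by $J_{r,d}$, and $I_{r,d}$ the saturation of $J_{r,d}$.
\end{dfn}

The coefficients of $H_{r,d}$ span an $SL_2$-submodule of $S^{(d)}_{r+1}$; see \cite{Hi} and \cite[\S4]{AC2}. Hence $Z_{r,d}$ is $SL_2$-stable. Note that $H_{r,d}=0$ if and only if $d$ divides $r$.

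\subsection{The divisible case and the two problems}
If $r$ divides $d$, then $Z_{r,d}$ is the reduced variety of $a$-th powers \cite{AC2}. The following is known in this case.

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{RSWY}}]\label{thmRSWY}
Let $d=ar$ with $a,r\ge2$.
\begin{enumerate}[(1)]
\item The ideal $I_{r,d}$ is generated in degree $r+1$, and its minimal free resolution is linear.
\item The Foulkes--Howe map $S^{(d)}_k\to S^{(r)}_{ka}$, given by $f=g^a$, is injective for $k\le r$ and surjective for $k\ge r$.
\end{enumerate}
\end{thm}

The case $r=2$ of (2) goes back to \cite{AC1}. We will use (1) for one case of our classification, and we will not use (2).

\begin{prob}
Describe $Z_{r,d}$ when $r$ does not divide $d$. Which parts of Theorem \ref{thmRSWY} remain true?
\end{prob}

\begin{prob}
Find all triples $(r,s,d)$ with $J_{s,d}\subset J_{r,d}$.
\end{prob}

\section{The Polynomial Representation and its Singular Polynomials}
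\subsection{Dunkl operators}
Let $\kappa$ be a positive rational number, and let $s_{ij}\in\mf{S}_n$ be the transposition of $i$ and $j$.

\begin{dfn}
The Dunkl operators on $\bb{C}[x]=\bb{C}[x_1,\dots,x_n]$ are
\[
D_i=\frac{\partial}{\partial x_i}-\kappa\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}\qquad(1\le i\le n).
\]
A polynomial $p$ is \emph{singular} if $D_ip=0$ for all $i$.
\end{dfn}

Together with the $x_i$ and $\mf{S}_n$, these operators define the polynomial representation of the rational Cherednik algebra. We need three elementary properties.
\begin{itemize}
\item The singular polynomials form a graded $\mf{S}_n$-module.
\item We have $[D_i,x_j]\in\bb{C}\mf{S}_n$. So an ideal generated by an $\mf{S}_n$-stable space of singular polynomials is stable under the $D_i$.
\item For each $k$, the $D_i$ preserve the space of polynomials of degree at most $k$ in every variable.
\end{itemize}

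\subsection{Isotypes of singular polynomials}
The irreducible $\mf{S}_n$-modules are indexed by the partitions $\tau=(\tau_1,\tau_2,\dots)$ of $n$, where $(n)$ is the trivial module.

\begin{thm}[Dunkl \cite{Du2}]\label{thmD}
Suppose that $\kappa>0$ has denominator $a\ge2$ in lowest terms. If an irreducible $\mf{S}_n$-module of singular polynomials has isotype $\tau$, then $\tau_2\le a-1$.
\end{thm}

For $a\ge3$, this also follows from N. Enomoto's list of the composition factors of the polynomial representation \cite{En}, since every such $\tau$ is the lowest weight of a composition factor.

\subsection{The submodule $Q_r$}
Now let $n=d$ and $\kappa=r/d$. We put
\[
f(z)=\prod_{i=1}^d(1-x_iz),\qquad g(z)=f(z)^{\kappa}=\sum_{k\ge0}g_kz^k,\qquad \pi_l=\sum_{i=1}^dx_i^l .
\]
In this way $\Lambda=\bb{C}[f_1,\dots,f_d]$ becomes the ring of symmetric polynomials, and the weight becomes the total degree in $x$. We have
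\begin{equation}\label{logder}
zg'(z)=-\kappa\,g(z)\sum_{l\ge1}\pi_lz^l .
\end{equation}

\begin{dfn}
Let $Q_r\subset\bb{C}[x_1,\dots,x_d]$ be the ideal generated by
\[
q^{(r)}_i=[z^r]\,\frac{g(z)}{1-x_iz}\qquad(1\le i\le d).
\]
\end{dfn}

These polynomials are homogeneous of degree $r$, and $\mf{S}_d$ permutes them. They were found by Dunkl \cite{Du1}; see also \cite{BEG}.

\begin{prop}\label{propQ}
We have $\sum_iq^{(r)}_i=0$, and each $q^{(r)}_i$ is singular for $\kappa=r/d$. Hence $Q_r$ is a proper graded submodule of the polynomial representation.
\end{prop}
\begin{proof}
By (\ref{logder}), $\sum_iq_i^{(r)}=dg_r-(r/\kappa)g_r=0$. For $j\ne i$,
\[
D_j\frac{g}{1-x_iz}=\frac{-\kappa zg}{(1-x_iz)(1-x_jz)}-\frac{\kappa g}{x_j-x_i}\Bigl(\frac1{1-x_iz}-\frac1{1-x_jz}\Bigr)=0 .
\]
Thus $D_jq_i^{(r)}=0$ for $j\ne i$, and $D_iq^{(r)}_i=-\sum_{j\ne i}D_iq^{(r)}_j=0$.
\end{proof}

\begin{thm}[Etingof--Gorsky--Losev \cite{EGL}]\label{thmEGL}
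Suppose that $d$ does not divide $r$. Then $\bb{C}[x]/Q_r$ is the simple quotient of the polynomial representation at $\kappa=r/d$, and it is a Cohen--Macaulay $\bb{C}[x]$-module.
\end{thm}

The first assertion is the degree zero part of their computation of the homology of the Koszul--BGG complex. The second is a case of their theorem on modules with minimal support.

\section{Relations between $Z_{r,d}$ and the Polynomial Representation}
In this section we translate the above into statements on $Z_{r,d}$. The rings which appear here were studied in \cite{FGS} and \cite{Go} for $e=1$, and in \cite{EGL} in general. We include the short proofs.

\subsection{The affine chart}
On the chart $f_0=1$, write $f^{r/d}=\sum_kg_kz^k$ as before. Let us put
\[
\mf{a}_r=(g_k\mid k>r)\subset\Lambda,\qquad A_{r,d}=\Lambda/\mf{a}_r .
\]
The ring $A_{r,d}$ is graded by the weight.

\begin{prop}\label{propA}\quad
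\begin{enumerate}[(1)]
\item $Z_{r,d}\cap\{f_0\ne0\}=\Spec A_{r,d}$.
\item The homomorphisms $A_{r,d}\to R$ correspond to the pairs $f,g\in R[z]$ with
\[
f(0)=g(0)=1,\qquad\deg f\le d,\qquad\deg g\le r,\qquad f^b=g^a .
\]
In particular $A_{r,d}\cong A_{d,r}$.
\item The ideal $\mf{a}_r$ is generated by $g_{r+1},\dots,g_{r+d-1}$.
\end{enumerate}
\end{prop}
\begin{proof}
In $\Lambda[[z]]$, the covariant $H_{r,d}$ is a unit times the $(r+1)$-st derivative of $f^{r/d}$. Multiplication by a unit does not change the ideal generated by the coefficients. This proves (1). For series with constant term $1$, the equation $f^b=g^a$ is equivalent to $g=f^{r/d}$. This proves (2).

The equation $fg'=\frac rdf'g$ gives
\[
\sum_{i=0}^d\Bigl(k-i-\frac{ri}{d}\Bigr)f_i\,g_{k-i}=0 .
\]
Let $k\ge r+d$. The term with $i=0$ is $kg_k$. Every other term has $k-i>r$, except for $(k,i)=(r+d,d)$, where the numerical factor is zero. So (3) follows by induction on $k$.
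\end{proof}

Since $a$ and $b$ are coprime, the closed points of $Z_{r,d}$ are the forms $h^a$ with $h$ of degree $e$. Thus $Z_{r,d}$ is irreducible of dimension $e$.

\subsection{The exchange of $r$ and $d$}
Let $Y\subset\bb{P}^d\times\bb{P}^r$ be the $SL_2$-stable subscheme of pairs $(f,g)$ defined by the vanishing of the Jacobian, that is, by the $r+d-1$ coefficients of
\begin{equation}\label{jac}
d\,fg'-r\,f'g .
\end{equation}

\begin{prop}\label{propY}\quad
\begin{enumerate}[(1)]
\item The two projections give isomorphisms $Z_{r,d}\cong Y\cong Z_{d,r}$.
\item There is an equivariant isomorphism $\mathcal{O}_Y(b,0)\cong\mathcal{O}_Y(0,a)$ under which $f^b=g^a$.
\item Regard (\ref{jac}) as a linear map in $g$. It is an $(r+d-1)\times(r+1)$ matrix of linear forms in $f$, and its minors of size $r+1$ define the scheme $Z_{r,d}$.
\end{enumerate}
\end{prop}
\begin{proof}
By equivariance it is enough to work over the chart $f_0=1$. There (\ref{jac}) vanishes if and only if $g=g_0f^{r/d}$. Then all coefficients of $g$ are multiples of $g_0$, so $g_0$ is invertible and we may take $g_0=1$. By Proposition \ref{propA}, the part of $Y$ over the chart is $\Spec A_{r,d}$. Hence $Y\cong Z_{r,d}$, and by symmetry $Y\cong Z_{d,r}$.

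The same computation shows that the nowhere vanishing forms $f^b$ and $g^a$ span the same line subbundle in the trivial bundle of forms of degree $eab$. This gives (2).

On the chart, the coefficients of $z^0,\dots,z^{r-1}$ in (\ref{jac}) form a triangular system for $g_1,\dots,g_r$ with non-zero constant diagonal. After eliminating these unknowns, one column with $d-1$ entries remains. These entries generate both the ideal of minors and the ideal of the image of $Y$. This gives (3).
\end{proof}

We denote the line bundle in (2) by $\mathcal{L}$. Restriction of forms gives $SL_2$-maps
\begin{equation}\label{alphabeta}
S^{(d)}_{kb}\ \xrightarrow{\ \alpha_k\ }\ H^0(Y,\mathcal{L}^k)\ \xleftarrow{\ \beta_k\ }\ S^{(r)}_{ka}\qquad(k\ge0).
\end{equation}
If $r$ divides $d$, then $Y\cong\bb{P}^r$, the map $\beta_k$ is bijective, and $\beta_k^{-1}\alpha_k$ is the Foulkes--Howe map.

\subsection{The invariant part of $Q_r$}
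\begin{prop}\label{propinv}
We have $Q_r\cap\Lambda=\mf{a}_r$. Hence $A_{r,d}=(\bb{C}[x]/Q_r)^{\mf{S}_d}$.
\end{prop}
\begin{proof}
By averaging, an element of $Q_r\cap\Lambda$ can be written as $\sum_ip_iq^{(r)}_i$ with $wp_i=p_{w(i)}$ for all $w\in\mf{S}_d$. Then $p_1$ is symmetric in $x_2,\dots,x_d$, so $p_1\in\Lambda[x_1]$. Therefore the ideal $Q_r\cap\Lambda$ is generated by the sums $\sum_ix_i^kq_i^{(r)}$ with $k\ge0$. The sum with $k=0$ is zero. For $k\ge1$, (\ref{logder}) gives
\[
\sum_ix_i^kq^{(r)}_i=[z^{r+k}]\Bigl(g\sum_{l\ge k}\pi_lz^l\Bigr)=-\frac{r+k}{\kappa}\,g_{r+k}-\sum_{l=1}^{k-1}\pi_l\,g_{r+k-l}.
\]
This is a triangular change of generators of $\mf{a}_r$.
\end{proof}

\subsection{The transversal algebra}
Let us put
\[
B=A_{b,a}/(f_1)=\bb{C}[f_2,\dots,f_a]/(g_{b+1},\dots,g_{b+a-1}),
\]
and let $f_B=1+f_2z^2+\cdots+f_az^a\in B[z]$ be the universal polynomial.

\begin{prop}\label{propB}
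The ring $B$ is a graded Artinian complete intersection of length $C_{a,b}$. Its socle has weight $\varphi+1$, and $B$ is zero in all higher weights.
\end{prop}
\begin{proof}
The only polynomial $(1+yz)^a$ with $f_1=0$ is $1$. So the $a-1$ relations vanish only at the origin, and they form a regular sequence. The length is $(b+1)\cdots(b+a-1)/a!=C_{a,b}$. The socle is the top graded piece, and its weight is
\[
\sum_{i=1}^{a-1}(b+i)-\sum_{i=2}^ai=(a-1)(b-1)=\varphi+1.\qedhere
\]
\end{proof}

\subsection{Summary on the local structure}
\begin{cor}\label{corCM}
The scheme $Z_{r,d}$ is irreducible and Cohen--Macaulay of dimension $e$. Its multiplicity at the generic point is $(C_{a,b})^e$.
\end{cor}
\begin{proof}
If $d$ divides $r$, then $Z_{r,d}=\bb{P}^d$. Otherwise $\bb{C}[x]/Q_r$ is a graded Cohen--Macaulay $\Lambda$-module by Theorem \ref{thmEGL}. So is its direct summand $A_{r,d}$, and the translates of the chart cover $Z_{r,d}$.

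Put $F(t)=t^df(1/t)$ and $G(t)=t^rg(1/t)$. The chart is then the scheme of monic pairs with $F^b=G^a$. Translation in $t$ gives $A_{b,a}\cong B[y]$. Consider a point $F=\prod_{j=1}^e(t-y_j)^a$ with distinct $y_j$. By Hensel's lemma, a deformation of this point over an Artinian local ring factors uniquely as $F=\prod F_j$ and $G=\prod G_j$. By the same uniqueness, $F^b=G^a$ is equivalent to $F_j^b=G_j^a$ for all $j$. Hence the completed local ring is a power series ring in $e$ variables over $B^{\otimes e}$.
\end{proof}

In particular $Z_{r,d}$ has no embedded points. So a section of a line bundle on $Z_{r,d}$ is determined by its restriction to the chart.

\section{Main Theorem}
\subsection{Statement}
Recall that $e=\gcd(r,d)$, $d=ea$ and $r=eb$, and that $\alpha_k,\beta_k$ are the maps (\ref{alphabeta}).

\begin{thm}\label{main}
Let $r$ and $d$ be positive integers.
\begin{enumerate}[(1)]
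\item The ideal $I_{r,d}$ contains no non-zero form of degree at most $r$. If $d$ does not divide $r$, its least degree is exactly $r+1$.
\item The maps $\alpha_k$ and $\beta_k$ are injective for $k\le e$, and they have the same image for $k\ge e$.
\item Suppose that $d$ does not divide $r$. Then $I_{r,d}$ has a linear resolution if and only if $r$ divides $d$ or $e=1$. In all other cases the restriction map
\[
S^{(d)}_r\longrightarrow H^0(Z_{r,d},\mathcal{O}(r))
\]
is not surjective.
\item For a positive integer $s$, we have
\[
J_{s,d}\subset J_{r,d}\iff Z_{r,d}\subset Z_{s,d}\ \text{as schemes}\iff s\in\bb{Z}_{\ge0}r+\bb{Z}_{\ge0}d .
\]
\end{enumerate}
\end{thm}

The case $k=e$ of (2) gives a form of Hermite reciprocity.

\begin{cor}\label{corH}
For each $\Phi\in S^{(d)}_r$ there is a unique $\Theta(\Phi)\in S^{(r)}_d$ such that $\Phi(f)=\Theta(\Phi)(g)$ on $Y$. The map
\[
\Theta=\beta_e^{-1}\alpha_e:\ \Sym^r\Sym^d\bb{C}^2\longrightarrow\Sym^d\Sym^r\bb{C}^2
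\]
is an isomorphism of $SL_2$-modules.
\end{cor}

\begin{exa}
Let $(r,d)=(2,3)$. Then $Z_{2,3}$ is a double structure on the twisted cubic, and it is isomorphic to the double conic $Z_{3,2}$. From $f=g^{3/2}$ we get $f_1=\frac32g_1$ and $f_2=\frac32g_2+\frac38g_1^2$ on the chart. Therefore
\[
\Theta(f_0^2)=g_0^3,\qquad\Theta(f_1^2-3f_0f_2)=\frac98\,g_0(g_1^2-4g_0g_2).
\]
These two values determine $\Theta$ by equivariance.
\end{exa}

\begin{exa}
We have $J_{s,5}\subset J_{3,5}$ for every positive $s$ except $s=1,2,4,7$. The schemes $Z_{3,5}$ and $Z_{7,5}$ have the same support and multiplicities $7$ and $66$, but the second does not contain the first.
\end{exa}

\subsection{Proof of Main Theorem}
\subsubsection{Key Lemmas}
First, we compute the degree of a singular polynomial in one variable. The \emph{content} of the box in row $i$ and column $j$ of a Young diagram is $j-i$.

\begin{lem}\label{l1}
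Let $\kappa>0$, and let $M\subset\bb{C}[x_1,\dots,x_n]$ be an irreducible $\mf{S}_n$-module of singular polynomials, of isotype $\tau$. Let $k$ be the largest degree in a single variable of an element of $M$. Then $\tau$ has a removable box, of content $c$, such that
\[
k=\kappa(n-1-c).
\]
If $\tau\ne(n)$, this box can be taken outside the first row.
\end{lem}
\begin{proof}
We use induction on $n$. For $n=1$, the module $M$ consists of constants and $k=c=0$.

Let $n\ge2$. For a polynomial $p$, let $\ell(p)\in\bb{C}[x_1,\dots,x_{n-1}]$ be the coefficient of $x_n^k$. The map $\ell$ commutes with $\mf{S}_{n-1}$. It is non-zero on $M$, because $M$ is $\mf{S}_n$-stable.

For $p\in M$ and $j<n$, the polynomial $(p-s_{jn}p)/(x_n-x_j)$ has degree at most $k-1$ in $x_n$. Its coefficient of $x_n^{k-1}$ is $\ell(p-s_{jn}p)$. This has two consequences. Applying $\ell$ to $D_jp=0$ for $j<n$, we see that $\ell(p)$ is singular in $n-1$ variables. Applying $\ell$ to $x_nD_np=0$, we get
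\begin{equation}\label{top}
\ell\Bigl(\bigl(k-\kappa(n-1)+\kappa X_n\bigr)p\Bigr)=0,\qquad X_n=\sum_{j<n}s_{jn}.
\end{equation}

The restriction of $M$ to $\mf{S}_{n-1}$ has one irreducible summand for each removable box of $\tau$. The Jucys--Murphy element $X_n$ acts on this summand by the content of the box. Choose a summand on which $\ell$ is non-zero, and let $c$ be the content of its box. Then (\ref{top}) gives $k=\kappa(n-1-c)$.

Suppose that this box lies in the first row and that $\tau\ne(n)$. Then $c=\tau_1-1$ and $1\le\tau_2\le\tau_1-1$. The image of the summand under $\ell$ is a module $M'$ of singular polynomials, of isotype $(\tau_1-1,\tau_2,\dots)\ne(n-1)$. Its largest degree $k'$ in one variable satisfies $k'\le k$. By induction $k'=\kappa(n-2-c')$, where $c'$ is the content of a box outside the first row. So $c'\le\tau_2-2\le c-2$, and $k'\ge\kappa(n-c)>k$. This is a contradiction.
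\end{proof}

\begin{lem}\label{l2}
Suppose that $d$ does not divide $r$. Then every non-zero element of $Q_r$ has degree at least $r$ in some variable.
\end{lem}
\begin{proof}
Take $\kappa=r/d=b/a$, so that $a\ge2$. Let $N$ be the space of elements of $Q_r$ of degree less than $r$ in every variable. By Proposition \ref{propQ}, it is graded and stable under $\mf{S}_d$ and the $D_i$. It contains no non-zero constant.

If $N\ne0$, its lowest graded piece consists of singular polynomials. Let $M$ be an irreducible submodule of this piece, and let $\tau,k,c$ be as in Lemma \ref{l1}. Then $0<k<r$. Since $k>0$, we have $\tau\ne(d)$. So the box lies outside the first row, and Theorem \ref{thmD} gives
\[
c\le\tau_2-2\le a-3 .
\]
On the other hand $k=b(d-1-c)/a$ is an integer, and $a$ divides $d$. Hence $c\equiv-1\pmod a$. Therefore $c\le-1$, and $k\ge\kappa d=r$. This contradiction shows that $N=0$.
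\end{proof}

Secondly, we pass from $\kappa$ to $\kappa+1$. This gains one degree for symmetric polynomials. Put $\Delta=\prod_{i<j}(x_i-x_j)$.

\begin{lem}\label{l3}
We have $\Delta\cdot\mf{a}_r\subset Q_{r+d}$.
\end{lem}
\begin{proof}
Let $g=f^{r/d}$. Let $\sigma_{i,m}$ be the $m$-th elementary symmetric polynomial in the variables other than $x_i$. Since $f^{(r+d)/d}=fg$, we have
\[
q_i^{(r+d)}=[z^{r+d}]\Bigl(g\prod_{j\ne i}(1-x_jz)\Bigr)=\sum_{m=0}^{d-1}(-1)^m\sigma_{i,m}\,g_{r+d-m}.
\]
The $d\times d$ matrix $(\sigma_{i,m})$ has determinant $\pm\Delta$. By Cramer's rule, $\Delta g_k\in Q_{r+d}$ for $r<k\le r+d$. These $g_k$ generate $\mf{a}_r$ by Proposition \ref{propA}(3).
\end{proof}

Thirdly, we construct global sections from functions of small weight on the chart.

\begin{lem}\label{l4}
Let $\Phi\in A_{r,d}$ be homogeneous of weight $w\le ar-\varphi-1$. Then
\[
f_0^{\,r}\,\Phi(f_1/f_0,\dots,f_d/f_0)
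\]
extends to a global section of $\mathcal{O}(r)$ on $Z_{r,d}$.
\end{lem}
\begin{proof}
The complement of the chart consists of the points $h^a$ with $h(0)=0$. Those for which $z^2$ divides $h$ form a closed set of codimension at least $2$. Since $Z_{r,d}$ is Cohen--Macaulay, it is enough to prove regularity at a closed point where $h$ has a simple zero at $0$. By faithful flatness we may work in the completed local ring $R$ of this point. Note that $f_0$ is not a zero divisor in $R$.

By Proposition \ref{propY} we have $f,g\in R[z]$ such that $f^b$ and $g^a$ differ by a unit of $R$. The Weierstrass preparation theorem gives $f=uF$ and $g=vG$. Here $u,v$ are units of $R[[z]]$, and $F,G$ are distinguished polynomials of degrees $a,b$. Its uniqueness assertion gives $F^b=G^a$. Choose $y\in R$ so that
\[
F(z)=\sum_{j=0}^a\varepsilon_j(z-y)^{a-j},\qquad\varepsilon_0=1,\quad\varepsilon_1=0 .
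\]
By Proposition \ref{propA}(2), applied to the variable $(z-y)^{-1}$, there is a homomorphism $B\to R$ with $f_j\mapsto\varepsilon_j$. Let $E_j\subset R$ be the ideal generated by the image of the part of $B$ of weight $j$. Then $E_0=R$, and $E_j=0$ for $j>\varphi+1$ by Proposition \ref{propB}.

The elements $\varepsilon_2,\dots,\varepsilon_a$ are nilpotent, so $R[f_0^{-1}]=R[y^{-1}]$. In this ring put
\[
R_i=\sum_{j\ge0}E_j\,y^{-i-j}\qquad(i\ge0).
\]
Then
\[
R\subset R_0,\qquad R_i\subset R_{i+1},\qquad R_iR_l\subset R_{i+l},\qquad R_i\subset y^{-i-\varphi-1}R .
\]
We have $[z^i]F\in y^aR_i$. Moreover $F(0)=(-y)^a(1+\nu)$ with $\nu\in R_0$ nilpotent, so $F(0)^{-1}\in y^{-a}R_0$. It follows that
\[
\frac{f_i}{f_0}=[z^i]\,\frac{u(z)F(z)}{u(0)F(0)}\in R_i,\qquad f_0\in y^aR_0 .
\]
Hence our section lies in $y^{ar}R_w\subset y^{ar-w-\varphi-1}R\subset R$.
\end{proof}

Fourthly, we identify the socle of $B$.

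\begin{lem}\label{l5}
Let $a,b\ge2$. Then $[z^{\varphi+1}]f_B^{\,\varphi/a}\ne0$ in $B$.
\end{lem}
\begin{proof}
We deform $B$ by replacing powers with shifted products. For a Laurent series $U\in t+R[[t^{-1}]]$ and $c\ge1$, put
\[
U^{[c]}(t)=U(t)U(t-1)\cdots U(t-c+1).
\]
Take $R=\bb{C}[f_2,\dots,f_a]$ and
\[
F(t)=t^a-\binom a2t^{a-1}+f_2t^{a-2}+\cdots+f_a .
\]
The equation $U^{[a]}=F$ determines the coefficients of $U$ one after another. Write
\[
U^{[c]}=\sum_{k\ge0}\gamma^{(c)}_k\,t^{c-k}.
\]
The shifts and the constant $\binom a2$ contribute only terms of lower weight. So $\gamma_k^{(c)}$ has weight at most $k$, and its part of weight $k$ is
\begin{equation}\label{lead}
[z^k](1+f_2z^2+\cdots+f_az^a)^{c/a}.
\end{equation}
Let us put
\[
\widetilde B=R/\bigl(\gamma^{(b)}_{b+1},\dots,\gamma^{(b)}_{b+a-1}\bigr),
\]
filtered by the weight. By (\ref{lead}), there is a surjection $B\to\operatorname{gr}\widetilde B$.

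Next we list points of $\widetilde B$. A \emph{$\Gamma$-module} is a non-empty set $M\subset\bb{Z}$, bounded below, with $M+\Gamma\subset M$. Up to translation there are $C_{a,b}$ of them \cite[\S4]{Be}. The set $M\setminus(M+a)$ consists of the least elements of $M$ in the $a$ residue classes, so it determines $M$. Each translation class contains exactly one $M$ for which the sum of this set is $\binom a2$. We consider only these $M$. Put
\[
U_M(t)=\prod_{m\in M\setminus(M+1)}(t-m)\Big/\prod_{m\in(M+1)\setminus M}(t-m).
\]
This rational function has leading term $t$ at infinity. The divisors of its shifts telescope, and we get
\begin{equation}\label{UM}
U_M^{[c]}(t)=\prod_{m\in M\setminus(M+c)}(t-m)\Big/\prod_{m\in(M+c)\setminus M}(t-m).
\end{equation}
In particular $U_M^{[a]}$ and $U_M^{[b]}$ are polynomials. So the polynomials $F=U_M^{[a]}$ are $C_{a,b}$ distinct points of $\widetilde B$. Since $\dim B=C_{a,b}$, we conclude that $\operatorname{gr}\widetilde B=B$, and that $\widetilde B$ is the ring of all functions on these points.

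Now consider $\rho=\gamma^{(\varphi)}_{\varphi+1}\in\widetilde B$. Its value at $M$ is the sum of the residues of $U_M^{[\varphi]}$ at its finite poles. By (\ref{UM}), these poles are simple, and they correspond to the elements $m\in M$ with $m+\varphi\notin M$. Suppose that $m$ is such an element. For every $m'\in M$ we have $m+\varphi-m'\notin\Gamma$, and so $m'-m\in\Gamma$ by (\ref{symm}). Thus $M=m+\Gamma$. Conversely, for $M=m+\Gamma$ there is exactly one pole, because $\varphi\notin\Gamma$. Therefore $\rho$ is non-zero at exactly one point of $\widetilde B$.

It follows that $f_i\rho\in\bb{C}\rho$ for $2\le i\le a$. So the initial form of $\rho$ in $\operatorname{gr}\widetilde B=B$ is a non-zero element of the socle. By Proposition \ref{propB} it has weight $\varphi+1$. By (\ref{lead}) it is equal to $[z^{\varphi+1}]f_B^{\,\varphi/a}$.
\end{proof}

\begin{exa}
Let $(a,b)=(3,4)$, so that $\varphi=5$. Then
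\[
B=\bb{C}[f_2,f_3]/(f_2f_3,\ 9f_3^2-2f_2^3),\qquad[z^6]f_B^{\,5/3}=\frac59f_3^2-\frac5{81}f_2^3=\frac5{81}f_2^3\ne0 .
\]
\end{exa}

\subsubsection{Proof of Main Theorem}
\textbf{Proof of (1).} If $d$ divides $r$, then $I_{r,d}=0$. Assume that it does not. Let $\Phi\in I_{r,d}$ be a form of degree at most $r$, and put $f_0=1$. We obtain an element of $\mf{a}_r$ of degree at most $r$ in each $x_i$. By Lemma \ref{l3}, the product $\Delta\Phi$ belongs to $Q_{r+d}$. It has degree at most $r+d-1$ in each $x_i$. Lemma \ref{l2}, applied to $r+d$, shows that $\Phi=0$. Finally, the coefficients of $H_{r,d}$ have degree $r+1$ and are not all zero.

\medskip\noindent
\textbf{Proof of (2).} For $k\le e$ we have $kb\le r$ and $ka\le d$. So injectivity follows from (1), applied to $(r,d)$ and to $(d,r)$.

Let $k\ge e$. It is enough to compare the images on the chart, where we trivialize $\mathcal{L}$ by $f_0^b=g_0^a$. Let $(f,g)$ be the universal pair over $A=A_{eb,ea}$, and $(\tilde f,\tilde g)$ the universal pair over $\tilde A=A_{kb,ka}$. We must show that the polynomials of degree at most $kb$ in the $f_i$, and those of degree at most $ka$ in the $g_i$, span the same subspace of $A$.

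For $p=\prod_{i=1}^n(1-x_iz)$, write $s_\lambda(p)$ and $\pi_l(p)$ for the Schur polynomials and power sums in the $x_i$. We regard them as polynomials in the coefficients of $p$. The $s_\lambda(p)$ with at most $n$ rows and at most $m$ columns form a basis of the polynomials of degree at most $m$ in these coefficients. The dual Cauchy identity reads
\[
K(p,\tilde p):=\sum_\lambda(-1)^{|\lambda|}s_\lambda(p)\otimes s_{\lambda'}(\tilde p)=\exp\Bigl(-\sum_{l\ge1}\frac{\pi_l(p)\otimes\pi_l(\tilde p)}{l}\Bigr),
\]
where $\lambda'$ is the conjugate partition and the equality holds in each weight. Taking logarithms in $f^b=g^a$ and $\tilde f^b=\tilde g^a$, we get $b\pi_l(f)=a\pi_l(g)$ and $b\pi_l(\tilde f)=a\pi_l(\tilde g)$. Therefore
\begin{equation}\label{KK}
K(f,\tilde g)=K(g,\tilde f)\quad\text{in }A\otimes\tilde A .
\end{equation}
Let $W\subset A$ be the space obtained by applying all linear functionals on $\tilde A$ to this tensor.

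On the left side of (\ref{KK}), $\lambda$ runs over the partitions with at most $ea$ rows and at most $kb$ columns. The $s_{\lambda'}(\tilde g)$ have degree at most $ea\le ka$ in the coefficients of $\tilde g$. By (1) for the scheme $Z_{ka,kb}\subset\bb{P}^{kb}$, they are linearly independent in $\tilde A$. So $W$ is spanned by these $s_\lambda(f)$, and it is the image of $\alpha_k$.

On the right side, $\lambda$ has at most $eb$ rows and at most $ka$ columns. The $s_{\lambda'}(\tilde f)$ have degree at most $eb\le kb$, and they are independent by (1) for $Z_{kb,ka}$. So $W$ is also the image of $\beta_k$.

\medskip\noindent
\textbf{Proof of (3).} Suppose that $e=1$. Then $Z_{r,d}$ has codimension $d-1$, which is the expected codimension for the matrix in Proposition \ref{propY}(3). Its ideal of maximal minors is therefore perfect, and it is resolved by the Eagon--Northcott complex \cite[A2.6]{Ei}. The quotient ring has depth $2$, so this ideal is saturated and equals $I_{r,d}$. Thus the resolution is linear. If $r\ge2$ divides $d$, we use Theorem \ref{thmRSWY}(1).

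In the remaining case $e,a,b\ge2$. Put $w=r+d$. Then
\[
ar-\varphi-1-w=(e-1)\varphi-1\ge0 .
\]
By Lemma \ref{l4}, the whole part $A_w$ of weight $w$ of $A_{r,d}$ comes from $H^0(Z_{r,d},\mathcal{O}(r))$.

Let $N$ be the number of monomials in $f_1,\dots,f_d$ of weight $w$ and degree at most $r$. It is the coefficient of $q^w$ in the Gaussian polynomial
\[
\mathcal{G}(q)=\prod_{i=1}^d\frac{1-q^{r+i}}{1-q^i}.
\]
By Proposition \ref{propA}(3), $\mf{a}_r$ has generators of weights $r+1,\dots,r+d-1$. The complete symmetric polynomials of these weights form a regular sequence in $\Lambda$. So general elements of these weights also form a regular sequence, and their quotient has Hilbert series $\mathcal{G}(q)/(1-q^{w})$. By semicontinuity,
\[
\dim A_w\ \ge\ [q^w]\,\frac{\mathcal{G}(q)}{1-q^w}\ =\ N+1 .
\]
The image of $S^{(d)}_r$ in $A_{r,d}$ is graded by the weight, and its part of weight $w$ has dimension at most $N$. Hence the restriction map is not surjective. This means that $H^1(\bb{P}^d,\mathcal{I}(r))\ne0$, where $\mathcal{I}$ is the ideal sheaf of $Z_{r,d}$. So the Castelnuovo--Mumford regularity of $I_{r,d}$ is at least $r+2$. Its least degree is $r+1$ by (1), and therefore its resolution is not linear.

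\medskip\noindent
\textbf{Proof of (4).} By (\ref{recP}), the coefficients of $P^{(r)}_i$ belong to $J_{r,d}$ for every $i>r$. The Leibniz rule for $f^{r/d}f^{s/d}$ gives
\[
H_{r+s,d}=\sum_{i+j=r+s+1}\binom{r+s+1}{i}P^{(r)}_iP^{(s)}_j .
\]
In each term $i>r$ or $j>s$. Hence $J_{r+s,d}\subset J_{r,d}+J_{s,d}$ for all positive $r,s$. Since $J_{d,d}=0$, the third condition implies the first. The first clearly implies the second.

Assume that $Z_{r,d}\subset Z_{s,d}$. Take $h$ of degree $e$ with distinct roots and $h(0)=1$. Then $(h^a)^{s/d}=h^{s/e}$ is a polynomial. So $s=ec$ for an integer $c$. We must show that $c\in\Gamma$, and we may assume that $a,b\ge2$.

The polynomial $f=f_B\cdot(1+z)^{a(e-1)}$ is a $B$-valued point of the chart of $Z_{r,d}$, because $f^{b/a}$ has degree at most $b+b(e-1)=r$. So it is a point of $Z_{s,d}$, and
\[
f^{c/a}=f_B^{\,c/a}\cdot(1+z)^{c(e-1)}
\]
has degree at most $ec$. The series $f_B^{\,c/a}$ is a polynomial, since $B$ is zero in large weights. The other factor is monic of degree $c(e-1)$. Therefore $c$ belongs to the set
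\[
\Gamma'=\{\,n\in\bb{Z}_{\ge0}\mid\deg f_B^{\,n/a}\le n\,\}.
\]
This set is closed under addition and contains $\Gamma$. If $c\notin\Gamma$, then $\varphi-c\in\Gamma$ by (\ref{symm}), and so $\varphi\in\Gamma'$. This contradicts Lemma \ref{l5}. Hence $c\in\Gamma$. \qed

\subsubsection{Two Remarks}
\begin{rem}[Earlier work]
When $r$ divides $d$, parts (1) and (2) of Theorem \ref{main} are contained in \cite{RSWY}. Their proof uses complexes of vector bundles on $\bb{P}^r$. In the same case, the degree bound (1) had been posed as a problem on symmetric polynomials by Majidzadeh Garjani, Estienne and Ardonne \cite{MEA}. Corollary \ref{corCM} and the symmetry $A_{r,d}\cong A_{d,r}$ are translations of results of \cite{EGL} and \cite{Go}.

Several of our devices have earlier models. Jucys--Murphy elements are applied to singular polynomials in \cite{Du2}. Lemma \ref{l3} is an explicit form of the shift $\kappa\mapsto\kappa+1$ used in \cite{DJO} and \cite{BEG}. The deformation $\widetilde B$ is analogous to the equivariant cohomology of the compactified Jacobian of the curve $x^b=y^a$, which is studied in \cite{OY}.
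\end{rem}

\begin{rem}[Generators in the non-linear case]
Let $e,a,b\ge2$; the smallest such pairs are $(r,d)=(4,6)$ and $(6,4)$. By Proposition \ref{propY}(3), the ideal $I_{r,d}$ is the saturation of an ideal of maximal minors. By Theorem \ref{main}, its least degree is $r+1$ and its regularity is at least $r+2$. We have not determined whether these minors generate $I_{r,d}$, nor its exact regularity.
\end{rem}

\end{document}
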